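\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}(\Sigma,\partial\Sigma)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\ch}{\widehat{c}}

\title[The contact invariant and the four-punctured sphere]{The contact invariant of open books with page a four-punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We determine which open books with page a four-punctured sphere are fillable, and which have non-zero Heegaard Floer contact invariant. The first part gives a combinatorial criterion for fillability. The second part decides, for every monodromy, whether each of the invariants $\ch$ and $c^+$ vanishes. The answer involves three linking numbers, the minimum fractional Dehn twist coefficient, and the parity of Milnor's triple linking number. In contrast with the reducible case, treated by Lekili and Park, fillability, $c^+\neq0$ and $\ch\neq 0$ are three different conditions.
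\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Giroux correspondence \cite{Gir} encodes a closed contact 3-manifold by a mapping class $f$ of a surface with boundary. One would like to read from $f$ whether the contact structure is fillable, and whether the Ozsv\'ath--Szab\'o invariant $\ch(f)\in\widehat{\HF}(-Y(f))$ and its image $c^+(f)\in \HF^+(-Y(f))$ are non-zero \cite{OScontact}. Here $Y(f)$ is the 3-manifold of the open book.

For a disk, an annulus or a pair of pants, every monodromy is a product of boundary twists, and the signs of the exponents answer both questions. For the once-punctured torus, Honda--Kazez--Mati\'c \cite{HKM2} and Baldwin \cite{Bal1} showed that $\ch(f)\ne0$ exactly when $f$ is right-veering.

This paper treats the four-punctured sphere $\Sigma$, where being right-veering is no longer enough. Let $B_1,\dots,B_4$ be its boundary components and $t_1,\dots,t_4$ the positive Dehn twists about them. Call a monodromy \emph{positive} if it is a product of positive Dehn twists. The periodic and reducible cases are understood.

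\begin{theorem}[Lekili \cite{Lek}; see also {\cite[Theorem 1.3]{Par}}]\label{thm:lekili}
Let $f=t_1^{n_1}t_2^{n_2}t_3^{n_3}t_4^{n_4}\tau_\gamma^k$, where $\gamma$ is an essential curve. If $\min n_i\geq\max\{-k,0\}$, then $f$ is positive. Otherwise $\ch(f)=0$.
\end{theorem}

Lekili's result also covers products of powers of twists about two curves which meet twice. In that family too, $c^+$ is non-zero exactly when the monodromy is positive. For other pseudo-Anosov monodromies only partial information is available. Ito and Kawamuro \cite{IK} proved tightness when all fractional Dehn twist coefficients (FDTCs) exceed $1$, and Conway--Kaloti--Kulkarni \cite{CKK} found tight planar open books with vanishing invariant. Park \cite{Par} found infinite overtwisted families with minimum FDTC $1$. Park also computed $\ch$ by machine for 36 further monodromies, and found that it vanishes for some of them and not for others.

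To state our results, let $x,y,z$ be the twists about the three interior curves of a lantern, so that
\[xyz=yzx=zxy=t,\qquad t:=t_1t_2t_3t_4.\]
They generate a subgroup $G\le\Mod$ isomorphic to the pure braid group on three strands. Every monodromy can be written uniquely as
\begin{equation}\label{eq:core}
f=t_1^{m_1}t_2^{m_2}t_3^{m_3}t_4^{m_4}\,g,\qquad g\in G,\quad \min m_i=0.
\end{equation}
We call $g$ the \emph{core} of $f$.

The paper has two parts. Part 1 classifies the fillable monodromies. Write a word in $x,y,z$, without inverses, around a circle. A \emph{lantern} in the word is a triple of its letters, not necessarily adjacent, which reads $x,y,z$ in cyclic order. Two lanterns are \emph{unlinked} if the triangles they span are disjoint.

\begin{theorem}\label{thm:fill}
Write the core of $f$ as $t^{-k}u$, where $k\geq0$ and $u$ is a word in $x,y,z$ without inverses. Then $f$ is weakly fillable, Stein fillable, or positive, if and only if $u$ contains $k$ pairwise unlinked lanterns.
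\end{theorem}

Every core has such an expression, since for instance $x^{-1}=t^{-1}yz$. The theorem is an analogue for pure braids of Orevkov's criterion for quasipositivity of 3-braids \cite{Ore}.

Part 2 contains the main result, which uses three invariants of $f$.
\begin{itemize}
\item $n(f)$ is the minimum FDTC of $f$.
\item $\ell(f)=(\ell_x,\ell_y,\ell_z)\in\Z^3$ lists the exponent sums of $x,y,z$ in the core. These are the linking numbers of the closed braid. We write $\ell(f)\geq0$ if all three are non-negative.
\item If $\ell(f)=0$, the core is a word in $x^{\pm1},y^{\pm1}$ which traces a closed path in the square lattice. Let $\mu(f)\in\Z$ be the signed area it encloses. Up to sign, this is Milnor's triple linking number of the closed braid.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $f\in\Mod$. If $f$ is not right-veering, or if an entry of $\ell(f)$ is negative, then $\ch(f)$ and $c^+(f)$ vanish. Suppose instead that $f$ is right-veering and $\ell(f)\geq0$.
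\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $\ell(f)\neq0$, or if $\ell(f)=0$ and $\mu(f)$ is even, then $\ch(f)$ and $c^+(f)$ are non-zero.
\item If $\ell(f)=0$ and $\mu(f)$ is odd, then $c^+(f)=0$, and $\ch(f)\neq0$ if and only if $n(f)\geq2$.
\end{enumerate}
\end{theorem}

The condition $\ell(f)\geq0$ says that capping off any one boundary component leaves a tight open book on a pair of pants. So outside of case (ii), the only obstructions are non-right-veering arcs in the page and in its cappings. Case (ii) is an obstruction which no capping detects. A single family displays all of the behavior.

\begin{corollary}\label{cor:examples}
For $k\geq2$, the monodromy $g_k=(xy)^kx^{-k}y^{-k}$ is pseudo-Anosov and right-veering. All of its cappings have trivial monodromy, and it is not weakly fillable. Moreover:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item if $k\equiv0,3\pmod 4$, then $c^+(g_k)\neq0$;
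\item if $k\equiv1,2\pmod4$ and $k\geq5$, then $\ch(g_k)\ne0$ but $c^+(g_k)=0$;
\item $\ch(g_2)=0$.
\end{enumerate}
The statements about fillability and the contact invariants also hold for $t_1t_2t_3g_k$, whose open book is an integral homology sphere.
\end{corollary}

Theorem \ref{thm:main} agrees with all 36 of Park's computations; see Appendix \ref{app:data}. Since $\ch\neq0$ implies tightness, it also shows that many monodromies with minimum FDTC $1$ are tight. We do not decide tightness when $\ch$ vanishes.

The proof removes positive twists until $\ell=0$. The 3-manifold is then $0$-surgery on a Brunnian link. We locate the contact invariant in the link surgery formula of Manolescu--Ozsv\'ath \cite{MO}, and a bound on gradings leaves room for only one differential that could kill it. Several ingredients have close precedents. Section \ref{sec:capping} adapts Baldwin's capping-off argument \cite{Bal3}, although we do not use the capping-off theorem itself. For surgeries on knots, contact invariants were related to knot Floer homology by Hedden--Plamenevskaya \cite{HP}, Golla \cite{Gol} and Mark--Tosun \cite{MT}. The appearance of the triple linking number in the surgery formula goes back to Lidman \cite{Lid} and Gorsky--Lidman--Liu--Moore \cite{GLLM}.

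\subsection*{Conventions}
All Floer groups have coefficients in $\F=\Z/2$. The complex $\CF^-$ is normalized so that the generator of $\HF^-(S^3)$ has degree $0$; thus $\widehat{\CF}=\CF^-/U$ and $\CF^+=\CF^\infty/U\CF^-$. We only use torsion $\mathrm{spin}^c$ structures on 3-manifolds, so we do not distinguish $\F[U]$ from its completion. The right-handed trefoil has signature $-2$.

\part{Fillable monodromies}

\section{Twists, braids, and the mapping class group}\label{sec:mcg}

We recall some standard facts; see \cite{FM} and \cite[Section 2.1]{Lek}. We have
\[\Mod=G\times\langle t_1,t_2,t_3\rangle,\qquad G=F\times\langle t\rangle,\]
where $F$ is freely generated by $x$ and $y$. This gives \eqref{eq:core}. Filling $B_1,B_2,B_3$ with marked disks identifies $G$ with the pure subgroup of the 3-strand braid group, so that
\[x=\sigma_1^2,\qquad y=\sigma_2^2,\qquad t=\Delta^2=(\sigma_1\sigma_2)^3.\]
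A positive twist about an essential curve is conjugate in $G$ to exactly one of $x,y,z$, which we call its \emph{type}. Essential curves correspond to rational slopes, and the slopes of each type are dense.

The kernel of $\ell$ on $G$ is $[G,G]=[F,F]$. On it, $\mu$ is the projection to $[F,F]/[F,[F,F]]\cong\Z$. In particular, $\mu([g,g'])$ is the determinant of the images of $g$ and $g'$ in $\Z^2$, where $x,y,z$ map to $(1,0)$, $(0,1)$, $(-1,-1)$. The closure of $[x,y]$ is the Borromean rings, which identifies $\pm\mu$ with the triple linking number.

Capping off $B_k$ turns the twists of one type into twists about $B_j$, for each $j\neq k$. So the resulting monodromy has exponent $m_j+\ell_*$ at $B_j$, where $\ell_*$ is the corresponding entry of $\ell(f)$. Since some $m_j$ is zero, all four cappings are tight exactly when $\ell(f)\geq0$.

The hyperelliptic involutions of $\Sigma$ preserve every essential curve and permute the boundary components transitively. Conjugation by them therefore fixes $G$ pointwise. It follows that the four FDTCs of $g\in G$ are equal, and that $n(f)=n(g)$ in \eqref{eq:core}. By Murasugi's classification \cite{Mur}, $g$ is conjugate in the braid group to
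\begin{equation}\label{eq:normal}
\Delta^{2n}\sigma_1^{2k}\qquad\text{or}\qquad\Delta^{2n}w,
\end{equation}
where $w$ is a word in $\sigma_1$ and $\sigma_2^{-1}$ containing both letters. In either case $n=n(g)$. The second case occurs exactly when $g$ is pseudo-Anosov, and a pseudo-Anosov $f$ is right-veering exactly when $n(f)\geq1$ \cite[Proposition 3.1]{HKM1}.

The braid group acts on the circle of slopes by
\begin{equation}\label{eq:matrices}
\sigma_1\mapsto\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad\sigma_2^{-1}\mapsto\begin{bmatrix}1&0\\1&1\end{bmatrix}.
\end{equation}
This action lifts to the universal cover $\mathbb{R}$ of the circle. There $\Delta^2$ is translation by $1$, and an essential twist $\tau_\gamma$ fixes the lifts of the slope of $\gamma$ and moves all other points to the right. By \eqref{eq:normal}, $n(g)$ is the unique integer $n$ for which $\Delta^{-2n}g$ has a fixed point in $\mathbb R$.

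Write $f\leq f'$ if $f^{-1}f'$ is positive, allowing the empty product. This relation is transitive, and is preserved by multiplication on either side.

\begin{lemma}\label{lem:remove}
Let $g\in G$ be pseudo-Anosov. There is a non-empty open set $I$ of slopes such that, whenever $\gamma$ has slope in $I$, the class $g\tau_\gamma^{-1}$ is pseudo-Anosov with the same FDTC as $g$.
\end{lemma}

\begin{proof}
The element $\phi=\Delta^{-2n(g)}g$ acts on the circle by a hyperbolic matrix. So it fixes a point $s_0\in\mathbb R$ of irrational slope, and it moves the points of some open interval to the right. Let $I$ be the image of this interval. If the slope of $\gamma$ lies in $I$, then $\phi\tau_\gamma^{-1}$ moves a lift of that slope to the right and moves $s_0$ to the left. Hence it has a fixed point, and its matrix is neither parabolic nor trivial.
\end{proof}

\begin{proposition}\label{prop:below}
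Let $f$ be pseudo-Anosov with $\ell(f)\geq0$ and $\ell(f)\neq0$. Then there is a pseudo-Anosov $g_0\in[G,G]$ such that $g_0\leq f$, $n(g_0)=n(f)$, and $\mu(g_0)$ is even.
\end{proposition}

\begin{proof}
The core of $f$ is $\leq f$. By Lemma \ref{lem:remove} and the density of slopes of each type, we can remove twists from it one at a time, lowering any chosen entry of $\ell$ by $1$ at each step. We reach a pseudo-Anosov $g\leq f$ in $G$ such that $n(g)=n(f)$ and $\ell(g)$ is a standard basis vector.

Take $I$ as in Lemma \ref{lem:remove} for $g$. Choose curves $\gamma,\gamma'$ with slopes in $I$, where $\gamma$ has the type singled out by $\ell(g)$ and $\gamma'$ has a different type. For large odd $k$, the slope of $\gamma''=\tau_{\gamma'}^k(\gamma)$ is close to that of $\gamma'$, so it lies in $I$. Both $g\tau_\gamma^{-1}$ and $g\tau_{\gamma''}^{-1}$ lie in $[G,G]$. They differ by $[\tau_\gamma,\tau_{\gamma'}^k]$, on which $\mu$ takes the value $\pm k$. So one of them has $\mu$ even.
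\end{proof}

\begin{proposition}\label{prop:above}
If an entry of $\ell(f)$ is negative, then $f\leq f'$ for some $f'=t_1^{n_1}\cdots t_4^{n_4}\tau_\gamma^{-k}$ with $k\geq0$ and $\min n_i<k$.
\end{proposition}

\begin{proof}
By cyclic symmetry, assume $\ell_x<0$. Substituting $x=t(yz)^{-1}$, write the core as $t^{\ell_x}v$, where $v$ is a word of some length $k$ in $y^{\pm1},z^{\pm1}$. Each letter of $v$ is $\leq yz=tx^{-1}$. Therefore $f\leq t_1^{m_1}\cdots t_4^{m_4}\,t^{\ell_x+k}x^{-k}$.
\end{proof}

\section{Fillability}

Let $\nu(u)$ be the largest number of pairwise unlinked lanterns in a word $u$. A \emph{block} is one of the words $xyz$, $yzx$, $zxy$.

\begin{lemma}\label{lem:block}
Inserting a block into a word increases $\nu$ by exactly $1$.
\end{lemma}

\begin{proof}
By symmetry, let the block be $xyz$. It is a lantern unlinked from all lanterns of the old word, so $\nu$ increases by at least $1$.

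Conversely, take an unlinked family in the new word, and suppose that $r$ of its lanterns use letters of the block. If $r\leq1$, discard the lantern in question, if any. Otherwise, read the letters of these $r$ lanterns which lie outside the block, going around the circle from the end of the block. A lantern using the $x$ and the $z$ of the block must use its $y$, so there are six cases. In the first row below, bars separate the letters of the block used by different lanterns.
\[
\begin{array}{c|cccccc}
\text{in the block}& x|y|z & xy|z & x|yz & x|y & y|z & x|z\\ \hline
\text{outside}& xy\,zx\,yz & xy\,z & x\,yz & zx\,yz & xy\,zx & xy\,yz
\end{array}
\]
In each case the outside letters contain $r-1$ unlinked lanterns. Every other lantern of the family lies in a single gap between cyclically consecutive outside letters, so it is unlinked from these. We obtain an unlinked family in the old word with at most one lantern fewer.
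\end{proof}

\begin{proof}[Proof of Theorem {\normalfont\ref{thm:fill}}]
For planar open books, weak fillability, Stein fillability and positivity are equivalent \cite{Wen,NW}. Boundary twists are central and $t=xyz$. Hence $f$ is positive if and only if its core $g$ is a product of conjugates of $x,y,z$.

The monoid $\langle x,y,z\mid xyz=yzx=zxy=1\rangle$ is a group, and so it is $G/\langle t\rangle$. Thus if $t^{-k}u=t^{-k'}u'$, the words $u$ and $u'$ are related by inserting and deleting blocks. Comparing lengths, the net number of insertions is $k'-k$. By Lemma \ref{lem:block}, the number $e(g)=\nu(u)-k$ depends only on $g$.

Clearly $e(1)=0$. Multiplying $g$ by a conjugate of $x$, $y$ or $z$ amounts to inserting one letter into some word representing $g$, which cannot decrease $\nu$. So $e(g)\geq0$ if $f$ is positive.

Conversely, suppose that $u$ contains $k$ unlinked lanterns, and delete all other letters. In the remaining word, a lantern of least span is a block. By induction, this word represents $t^k$. Restoring a deleted letter multiplies by a conjugate of that letter, so $t^{-k}u$ is a product of conjugates of $x,y,z$.
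\end{proof}

\part{The contact invariant for arbitrary monodromies}

\section{Proof of Theorem \ref{thm:main}}

We use the following form of naturality under Legendrian surgery \cite[Theorem 4.2]{OScontact}:
\begin{equation}\label{eq:monotone}
\text{if $f\leq f'$, then}\quad \ch(f)\neq0\Rightarrow\ch(f')\neq0\quad\text{and}\quad c^+(f)\neq0\Rightarrow c^+(f')\neq0.
\end{equation}
It reduces Theorem \ref{thm:main} to the next statement, whose proof occupies the remaining sections.

\begin{theorem}\label{thm:key}
Let $g\in[G,G]$ be pseudo-Anosov with FDTC $n\geq1$, and put $f_N=(t_1t_2t_3)^Ng$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $\mu(g)$ is even, then $c^+(g)\neq0$.
\item If $\mu(g)$ is odd and $n\geq2$, then $\ch(g)\neq0$.
\item If $\mu(g)$ is odd and $N$ is sufficiently large, then $c^+(f_N)=0$. If in addition $n=1$, then $\ch(f_N)=0$.
\end{enumerate}
\end{theorem}

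\begin{proof}[Proof of Theorem {\normalfont\ref{thm:main}}]
If $f$ is not right-veering, it is overtwisted \cite{HKM1}, and the invariants vanish. If an entry of $\ell(f)$ is negative, they vanish by Proposition \ref{prop:above}, Theorem \ref{thm:lekili} and \eqref{eq:monotone}. So let $f$ be right-veering with $\ell(f)\geq0$, and let $g$ be its core.

Suppose $f$ is not pseudo-Anosov. Then $g=t^n\tau_\gamma^k$, and the entries of $\ell(f)$ are $n+k,n,n$. So $f$ is positive by Theorem \ref{thm:lekili}, and $c^+(f)\ne0$. Here $\ell(f)=0$ forces $g=1$, so we are in case (i).

Now let $f$ be pseudo-Anosov, so that $n(f)\geq1$. If $\ell(f)\neq0$, apply Theorem \ref{thm:key}(a) to the class $g_0$ of Proposition \ref{prop:below}, and use \eqref{eq:monotone}. If $\ell(f)=0$, conjugate by a hyperelliptic involution to arrange $m_4=0$. Then $g\leq f\leq f_N$ for all large $N$, and the result follows from Theorem \ref{thm:key} and \eqref{eq:monotone}.
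\end{proof}

\begin{proof}[Proof of Corollary {\normalfont\ref{cor:examples}}]
Conjugation by $\sigma_1\sigma_2$ permutes $x,y,z$ cyclically, so
\[g_k=t^kz^{-k}x^{-k}y^{-k}=t^{k-1}(\sigma_1\sigma_2\,y^{-k})^3=\Delta^{2(k-1)}(\sigma_1\sigma_2^{1-2k})^3.\]
Thus $g_k$ is pseudo-Anosov with FDTC $k-1$. We have $\ell(g_k)=0$, and the lattice path of $g_k$ bounds a staircase of area $k(k+1)/2$. A positive monodromy with $\ell=0$ has trivial core, so neither $g_k$ nor $t_1t_2t_3g_k$ is fillable. Now apply Theorem \ref{thm:main}. The open book of $t_1t_2t_3g_k$ is a homology sphere by the surgery description in the next section.
\end{proof}

\section{Capping the open book}\label{sec:capping}

From now on, fix $g$ and $f_N$ as in Theorem \ref{thm:key}, with $N\geq0$, and write $Y_N=Y(f_N)$. Let $L$ be the closure of the braid $g$, and let $K$ be its mirror image. Since $\ell(g)=0$, every proper sublink of $L$ or $K$ is an unlink.

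Surgery on $B_1,B_2,B_3$ with the page framing caps the page to a disk and produces $S^3$. The dual link is $L$, and $Y_N$ is $(N,N,N)$-surgery on $L$ \cite[Section 2.1]{Lek}. Let $W_N$ be the cobordism from $S^3$ to $-Y_N$ given by attaching 2-handles along $K$ with framings $-N$. Write $[K_i]\in H_2(W_N)$ for the classes of the handles.

\begin{proposition}\label{prop:cobordism}
There is a $\mathrm{spin}^c$ structure $\s$ on $W_N$ with $\langle c_1(\s),[K_i]\rangle=\pm N$ for each $i$, such that $\ch(f_N)=\widehat F_{W_N,\s}(1)$.
\end{proposition}

\begin{proof}
We first construct $\s$, for any planar page with boundary components $B_1,\dots,B_{r+1}$. Take a basis of arcs in which the $i$th arc joins $B_{r+1}$ to $B_i$, and form the Heegaard diagram $(S,\boldsymbol\beta,\boldsymbol\alpha,p)$ of \cite{HKM2} for the open book with its orientation reversed. The surface $S$ is a union of two pages. On the upper page, $\alpha_i$ and $\beta_i$ meet in one point $c_i$, and $\mathbf c=\{c_1,\dots,c_r\}$ represents $\ch$. The curves cut the upper page into a large region, which contains the basepoint $p$, and $2r$ thin half-strips. Let $T_i$ be the half-strip from $c_i$ to $B_i$, and $T_i'$ the other half-strip at $c_i$. They occupy the two quadrants for which $c_i$ is a terminal corner of a domain. The other two quadrants belong to the region of $p$.

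Put $\gamma_i=B_i\subset S$ for $i\leq r$. This curve meets each of $\alpha_i$ and $\beta_i$ once, and misses the other curves. So $(S,\boldsymbol\beta,\boldsymbol\gamma)$ and $(S,\boldsymbol\gamma,\boldsymbol\alpha)$ are diagrams for $S^3$ with one generator each. The triple $(S,\boldsymbol\beta,\boldsymbol\gamma,\boldsymbol\alpha)$ describes the 2-handle cobordism from $S^3$ whose belt circles are $B_1,\dots,B_r$ with the page framing. In our situation this is $W_N$.

The triple is weakly admissible. Indeed, a periodic domain which misses $p$ has multiplicities on $T_i$ and $T_i'$ with sum zero. If it is non-negative, both vanish, so its boundary involves only the $\gamma_i$. These curves are independent in $H_1(S)$, so the domain is zero.

The sum $\psi=T_1+\dots+T_r$ is a triangle class with output $\mathbf c$ and a unique holomorphic representative. Let $\s$ be its $\mathrm{spin}^c$ structure. We claim that $\psi$ is the only non-negative class representing $\s$ which misses $p$. By \cite[Proposition 8.5]{OSdisks}, any such class is $\psi+\phi$, where $\phi$ is a domain in $(S,\boldsymbol\beta,\boldsymbol\alpha)$ from $\mathbf c$ to some generator $\mathbf q$, with $n_p(\phi)=0$. Let $k_i,k_i'$ be the multiplicities of $\phi$ on $T_i,T_i'$. Then $k_i+k_i'$ is $0$ if $c_i\in\mathbf q$, and is $-1$ otherwise. Since $\psi$ vanishes on $T_i'$, we have $k_i'\geq0$. The domain $\phi$ also has multiplicity $k_i$ just across $\gamma_i$ from $T_i$, where $\psi$ vanishes, so $k_i\geq0$. Hence $k_i=k_i'=0$ for all $i$, and $\mathbf q=\mathbf c$. Then $\phi$ is a periodic domain whose boundary involves no $\alpha_i$ or $\beta_i$, so $\phi=0$. This proves the claim, and shows that the cobordism map in $\s$ sends $1$ to $\ch$.

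It remains to evaluate $c_1(\s)$. The class $[K_i]$ is represented by a periodic domain $P_i$ which misses $p$ and has boundary $\pm(\alpha_i-\beta_i)\pm N\gamma_i$. For $j\neq i$, the domain $P_i$ vanishes near $T_j$ and near $\gamma_j$. By \cite[Proposition 6.3]{OSfour}, $\langle c_1(\s),[K_i]\rangle$ is determined by the Euler measure of $P_i$, its boundary, and its dual spider number with $\psi$. None of these changes if we discard the curves with index $j\neq i$ and compress $S$ along those $\gamma_j$. What remains is the triple constructed above for an annulus whose monodromy is the $N$th power of the twist about its core.

So it suffices to compute the evaluation $k$ for this annulus, where $\widehat F(1)=\ch\neq0$ by Stein fillability. If $N=0$, then $k=0$, because $\widehat{\HF}(S^1\times S^2)$ is supported in the torsion $\mathrm{spin}^c$ structure. If $N>0$, then $\widehat F(1)$ has degree $(1-k^2/N)/4$. The contact structure is filled by the $A_{N-1}$ Milnor fiber, so $\ch$ has degree $-(N-1)/4$. Therefore $k=\pm N$.
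\end{proof}

\section{Identifying the contact invariant}\label{sec:identifying}

Let $J$ be a link in $S^3$ with all linking numbers zero, and choose a Heegaard diagram with two basepoints on each component. Let $M$ and $A_i$ be the Maslov and Alexander gradings. Define $\A(J)$ to be the subcomplex of $\CF^-(S^3)$ spanned by the elements $\prod U_i^{a_i}\cdot\mathbf x$ with $a_i\geq\max\{A_i(\mathbf x),0\}$. We set $\A(\emptyset)=\CF^-(S^3)$.

All the $U_i$ induce the same map $U$ on homology, and $H_*(\A(J))$ is the sum of $\F[U]$ and a torsion module. The generator of $\F[U]$ has degree $-2h(J)$ for an integer $h(J)\geq0$. For a knot, $h$ is the invariant $V_0$. For an unlink, the homology is just $\F[U]$ and $h=0$. We need two cases of the surgery formulas.

\begin{theorem}[Manolescu--Ozsv\'ath]\label{thm:MO}
Let $J$ have $r$ components and all linking numbers zero.
\begin{enumerate}[label={\normalfont(\alph*)}]
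\item For large $N$, let $\s$ be a $\mathrm{spin}^c$ structure on the trace of $(N,\dots,N)$-surgery whose Chern class evaluates to $\pm N$ on each handle. Then, as $\F[U]$-modules,
\[\HF^-_{d+r(N-1)/4}\big(S^3_{N,\dots,N}(J),\s\big)\cong H_d(\A(J)).\]
\item The group $\HF^-(S^3_{0,\dots,0}(J))$, in the torsion $\mathrm{spin}^c$ structure, is the homology of a complex
\[C(J)=\bigoplus_{J'\subseteq J}\A(J')\]
filtered by sublinks. In its grading, $\A(J')$ is shifted up by the number of components of $J'$. The part of the differential from $\A(J')$ to $\A(J'-J_i)$ is a sum of two chain maps, each of which preserves the Maslov grading and is a quasi-isomorphism after inverting $U$. The inclusion of $\A(\emptyset)$ induces the cobordism map of the trace, in the $\mathrm{spin}^c$ structure with $c_1=0$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 12.1]{MO}, with the absolute grading from \cite[Theorem 4.10]{BG}. Part (b) is \cite[Theorems 1.1 and 14.3]{MO} for the zero framing. In it, each $\A(J')$ stands for a model which is homotopy equivalent over $\F[U]$ to the complex defined above.

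Now let $J$ be $K$ or $L$. Let $Z\subset C(J)$ be the subcomplex formed by the proper sublinks. There is an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H_{d}(\A(J))\xrightarrow{\ \varphi\ }H_{d+2}(Z)\to H_{d+2}(C(J))\to H_{d-1}(\A(J))\to\cdots.
\end{equation}
Write $\kappa$ for the generator of $H_0(\A(\emptyset))$, and also for its images in $H_0(Z)$ and $H_0(C(J))$.

\begin{lemma}\label{lem:structure}
The module $H_*(Z)$ is free of rank $7$, and $\kappa$ belongs to a basis. If $\mu(g)$ is even, then $\varphi=0$. If $\mu(g)$ is odd, then $h(J)\geq1$ and the image of $\varphi$ is generated by $U^{h(J)-1}\kappa$.
\end{lemma}

\begin{proof}
Filter $Z$ by the number of components. The proper sublinks are unlinks, so the $E^1$ page is free, with one generator $\kappa$ in degree $0$, three in degree $1$, and three in degree $2$. Each component of $d^1$ is the sum of two degree-preserving isomorphisms $\F[U]\to\F[U]$, and so is zero. The differential $d^2$ could only send a generator of degree $2$ into $\F[U]\kappa$, which has no elements of degree $1$. This proves the first statement.

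Since $H_*(Z)$ is free, $\varphi$ kills torsion. Let $\theta$ generate the free part of $H_*(\A(J))$, and write $h=h(J)$. Both maps from $\A(J)$ to $\A(J-J_i)$ send $\theta$ to $U^h$ times the generator, so their sum kills $\theta$. Hence $\varphi(\theta)$ comes from the sublinks with at most one component. It has even degree $2-2h$, so
\[\varphi(\theta)=\epsilon\,U^{h-1}\kappa,\qquad\epsilon\in\F,\]
where $\epsilon=0$ if $h=0$. By \eqref{eq:les}, the rank of $H_*(C(J))$ is $8$ if $\epsilon=0$, and $6$ if $\epsilon=1$.

This rank is the rank of $\HF^\infty$ of $0$-surgery on $J$. By Lidman \cite{Lid}, for a 3-manifold with $b_1=3$ and a torsion $\mathrm{spin}^c$ structure, the rank is $8$ if the triple cup product is even and $6$ if it is odd. The triple cup product of the $0$-surgery is the triple linking number \cite{Tur}. So $\epsilon\equiv\mu(g)\pmod 2$.
\end{proof}

The inequality $h(J)\geq1$ in this lemma is a version of the $d$-invariant bound in \cite{GLLM}.

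\begin{corollary}\label{cor:divisible}
We have $\ch(g)=0$ if and only if $\kappa\in U\cdot H_*(C(K))$. We have $c^+(g)=0$ if and only if $\kappa+U\eta$ is torsion for some $\eta\in H_*(C(K))$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:cobordism} with $N=0$ and Theorem \ref{thm:MO}(b), the classes $\ch(g)$ and $c^+(g)$ are the images of $\kappa\in\HF^-(-Y_0)$ under the maps induced by
\[\CF^-\to\CF^-/U\qquad\text{and}\qquad\CF^-\to\CF^\infty/U\CF^-.\]
The kernel of the first is $U\cdot\HF^-$. The kernel of the second consists of the classes which agree with an element of $U\cdot\HF^-$ after passing to $\HF^\infty$.
\end{proof}

\section{Zero surgery and large surgery}

So far we have not used the hypothesis $n\geq1$. It enters through the following bounds, which are proved in Appendix \ref{app:calc}.

\begin{proposition}\label{prop:bounds}
With $g$, $n$, $K$ and $L$ as above:
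\begin{enumerate}[label={\normalfont(\alph*)}]
\item $H_d(\A(K))=0$ for $d>-2$;
\item if $n=1$, then $H_d(\A(L))=0$ for $d>0$;
\item $h(K)\geq(n+1)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem {\normalfont\ref{thm:key}(a)} and {\normalfont(b)}]
In Corollary \ref{cor:divisible} it suffices to consider $\eta\in H_2(C(K))$. Since $H_{-1}(\A(K))=0$, the sequence \eqref{eq:les} shows that $\eta$ lifts to $H_2(Z)$. For any such lift, $\kappa+U\eta$ is not divisible by $U$ in the free module $H_*(Z)$. In particular it is not torsion there.

If $\mu(g)$ is even, then $H_*(Z)$ injects into $H_*(C(K))$ by Lemma \ref{lem:structure}. So $\kappa+U\eta$ is not torsion in $H_*(C(K))$, and $c^+(g)\neq0$.

If $\mu(g)$ is odd and $n\geq2$, then $h(K)\geq2$. The kernel of $H_*(Z)\to H_*(C(K))$ is generated by $U^{h(K)-1}\kappa$, so it lies in $U\cdot H_*(Z)$. Thus $\kappa+U\eta\neq0$ in $H_*(C(K))$, and $\ch(g)\neq0$.
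\end{proof}

\begin{proof}[Proof of Theorem {\normalfont\ref{thm:key}(c)}]
Take $N$ large and put $D=3(N-1)/4$. For $\s$ as in Proposition \ref{prop:cobordism}, the map of $W_N$ has degree
\[\tfrac14\big(c_1(\s)^2-2\chi-3\sigma\big)=\tfrac14(-3N-6+9)=-D.\]
So $c^+(f_N)$ has degree $-D$. It is the image of an element of $\HF^+(S^3)$, so it is divisible by every power of $U$. On the other hand, Theorem \ref{thm:MO}(a) and Lemma \ref{lem:structure} give
\[d(-Y_N,\s)=-D+2h(L)>-D.\]
Hence $c^+(f_N)=0$.

The kernel of $\widehat{\HF}_{-D}(-Y_N,\s)\to\HF^+_{-D}(-Y_N,\s)$ is a quotient of $\HF^+_{-D-1}(-Y_N,\s)$. This group is dual to $\HF^-_{D+1}(Y_N,\s)\cong H_1(\A(L))$, which vanishes when $n=1$ by Proposition \ref{prop:bounds}(b). In that case $\ch(f_N)=0$ as well.
\end{proof}

\begin{question}
Does Theorem \ref{thm:main} hold with coefficients in $\Z/p$, with ``even'' replaced by ``divisible by $p$''?
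\end{question}

\appendix

\section{Calculating link Floer homology}\label{app:calc}

Here we prove Proposition \ref{prop:bounds}. For an $r$-component link, put $A=\sum A_i$ and
\[\delta=A-M-\tfrac12(r-1).\]
This is the $\delta$-grading of \cite{MOqa} on $\HFK$, and mirroring negates it. The knot Floer homology of a non-split alternating link is supported in $\delta=-\sigma/2$, where $\sigma$ is the signature.

\begin{lemma}\label{lem:filter}
Let $J$ have all linking numbers zero. If $\HFK(J)$ is supported where $M-A\leq m$, then $H_d(\A(J))=0$ for $d>m$.
\end{lemma}

\begin{proof}
For a basis element $\prod U_i^{a_i}\cdot\mathbf x$ of $\A(J)$, put $b_i=a_i-A_i(\mathbf x)\geq0$. The degree of this element is
\[M(\mathbf x)-2\sum a_i=M(\mathbf x)-A(\mathbf x)-\sum(a_i+b_i).\]
A holomorphic disk increases $a_i$ and $b_i$ by its multiplicities at the two basepoints of $J_i$. Filter by $\sum(a_i+b_i)$; this filtration is finite in each degree. The associated graded differential counts disks which miss all the basepoints. So its homology is a sum of multigraded pieces of the link Floer homology of $J$, each placed in degree at most $M-A$.
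\end{proof}

For a word $w$ in $\sigma_1$ and $\sigma_2^{-1}$ containing both letters, let $L_w$ be the closure of $\Delta^{2n}w$. We do not assume that this braid is pure. If $e$ is its exponent sum, then Erle's formula \cite{Erl} reads
\begin{equation}\label{eq:erle}
\sigma(L_w)=2n-e.
\end{equation}

\begin{lemma}\label{lem:delta}
For $n\geq1$, the group $\HFK(L_w)$ is supported in $\delta\leq(e-2)/2$. For $n=1$, it is supported in $\delta=(e-2)/2$.
\end{lemma}

The case $n=1$ also follows from Baldwin's classification of quasi-alternating closed 3-braids \cite{Bal2}.

\begin{proof}
Put $\delta'=\delta+\sigma/2$. By \eqref{eq:erle}, we must show that $\delta'\leq n-1$, and that $\delta'=0$ when $n=1$. We induct on the length of $w$.

Let $w=\sigma_1\sigma_2^{-1}$. For $n=1$, the closure is $T(2,5)$, which is alternating. In general, $L_w$ is a knot, and it is the closure of a positive word with $e=6n$ letters. Say that $e_i$ of these letters are $\sigma_i$. By \cite{OSalt}, $\HFK(L_w)$ is the homology of a complex generated by Kauffman states. In a positive diagram, $2\delta$ counts the crossings at which the state chooses a \emph{vertical} quadrant, that is, one between the two incoming or the two outgoing strands.

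Mark an edge on the outermost strand. The vertical quadrants of the crossings $\sigma_1$ lie in the $e_1$ regions between the first two strands. One of these regions is adjacent to the marked edge, so at most $e_1-1$ such quadrants are chosen. The innermost region must be assigned to a crossing $\sigma_2$ through a quadrant which is not vertical. Hence $2\delta\leq(e_1-1)+(e_2-1)=e-2$, as required.

If $w$ is longer, rotate it so that $w=w'\sigma_1$ or $w=w'\sigma_2^{-1}$, where $w'$ still contains both letters. The matrix $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ of $w'$ under \eqref{eq:matrices} has positive entries. Resolve the last crossing of $w$. One resolution is $L_{w'}$. The other is a two-bridge link $L'$, whose determinant is $c$ in the first case and $b$ in the second. From the double branched covers,
\[\det L_w=\operatorname{tr}w-2(-1)^n,\qquad\det L_{w'}=\operatorname{tr}w'-2(-1)^n>0.\]
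Since $\operatorname{tr}w-\operatorname{tr}w'$ is $c$ or $b$ respectively, we have $\det L_w=\det L_{w'}+\det L'$, with both terms positive.

Under this condition on determinants, the two maps in the unoriented skein exact triangle which involve $L_w$ preserve $\delta'$ \cite[Section 3]{MOqa}. The terms of the triangle are direct sums of copies of the three knot Floer homology groups, with no shift in $\delta$. So each value of $\delta'$ which occurs for $L_w$ occurs for $L_{w'}$ or for $L'$. The link $L'$ is non-split and alternating, so it has $\delta'=0$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition {\normalfont\ref{prop:bounds}(a)} and {\normalfont(b)}]
By \eqref{eq:normal}, $L=L_w$ for some $w$. It has three components, and $e=0$ because $\ell(g)=0$. By Lemma \ref{lem:delta}, we have $\delta\leq-1$ for $L$, and hence $\delta\geq1$ for $K$. That is, $M-A\leq-2$ for $K$. If $n=1$, then $\delta=-1$ for $L$, so $M-A=0$. Now apply Lemma \ref{lem:filter}.
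\end{proof}

For part (c) we use the invariant $\upsilon=\Upsilon(1)$ of \cite{OSS}. It satisfies $\upsilon\geq-2V_0$, because the subcomplex $\{\max(i,j)\leq0\}$ of $\mathit{CFK}^\infty$ is contained in $\{i+j\leq0\}$. Tru\"ol \cite[Theorem 1.1]{Tru} proved the following. Suppose $v$ is a word in $\sigma_1^{-1}$ and $\sigma_2$ which contains both letters and has exponent sum $e_v$. If the closure of $\Delta^{2m}v$ is a knot, then its invariant is
\begin{equation}\label{eq:truol}
\upsilon=-\tfrac12e_v-2m.
\end{equation}

\begin{proof}[Proof of Proposition {\normalfont\ref{prop:bounds}(c)}]
The link $K$ is the closure of $\Delta^{-2n}v$, for a word $v$ of this kind with $e_v=6n$. Insert $\sigma_2$ immediately before and immediately after one letter $\sigma_1^{-1}$. This adds two oriented bands, which join one component of $K$ to each of the other two. The result is a knot $K'$. By \eqref{eq:truol},
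\[\upsilon(K')=-(3n+1)+2n=-(n+1),\]
so $h(K')=V_0(K')\geq(n+1)/2$. It remains to show that $h(K)\geq h(K')$.

Let $X$ be the trace of $(N,N,N)$-surgery on $K$, with $N$ large. Let $\s$ be the $\mathrm{spin}^c$ structure whose Chern class evaluates to $N$ on each handle, so that $c_1(\s)^2=3N$. Sliding one handle over the other two along the bands writes $X=X'\cup V$, where $X'$ is the trace of $3N$-surgery on $K'$. The Chern class evaluates to $3N$ on the generator of $H_2(X')$. Its square on $X'$ is therefore $3N$, and its square on $V$ is $0$.

Now $-V$ is a negative definite cobordism from $S^3_{N,N,N}(K)$ to $S^3_{3N}(K')$ with $b_1=0$ and $b_2=2$. The inequality for correction terms \cite[Section 9]{OSabs} says that $d$ increases along it by at least $(c_1^2+b_2)/4=1/2$. By Theorem \ref{thm:MO}(a), this means
\[\Big(\frac{3N-1}4-2h(K')\Big)-\Big(\frac{3(N-1)}4-2h(K)\Big)\geq\frac12,\]
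which is $h(K)\geq h(K')$.
\end{proof}

\section{Comparison with computer data}\label{app:data}

This appendix is a check and is not used in the proofs. The table in \cite[Appendix C]{Par} lists 36 monodromies, all of whose FDTCs equal $1$. Put $R=\sigma_1$ and $S=\sigma_2^{-1}$. Factoring the listed matrices by \eqref{eq:matrices} shows that each monodromy is conjugate to $\Delta^2w$ for one of the words below. The entries of $\ell$ are given in increasing order.

\[
\begin{array}{l|l|c|c}
w&\text{rows in \cite{Par}}&\ell&\ch\text{ in \cite{Par}}\\ \hline
RSRSRS&1&(1,1,1)&\neq0\\
RS^3RSRS&2,6,10,18,22&(0,1,1)&\neq0\\
RS^2RS^2&4&(0,0,2)&\neq0\\
RS^3RS^3RS&7,11,14&(0,0,1)&\neq0\\
RS^2RSR^2S&15,21,31&(0,1,2)&\neq0\\
RS^4RSR^2S&16&(0,0,2)&\neq0\\
RS^2R^3S^2&19,26,32&(0,0,3)&\neq0\\
RSRSR^3S&24,29&(1,1,2)&\neq0\\
RS^3RSR^3S&25&(1,1,1)&\neq0\\
RSRS^3R^3S&28,30&(0,1,2)&\neq0\\
RS^2RSR^4S&34&(0,2,2)&\neq0\\
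RS^2R^3SR^2S&35&(0,1,3)&\neq0\\
RS^2R^5S^2&36&(0,0,4)&\neq0\\ \hline
RS^5RSRS&3&(-1,1,1)&0\\
RS^2RS^4&5,8,12&(-1,0,2)&0\\
RS^2RS^6&9,13&(-2,0,2)&0\\
RS^2RS^3R^2S&17&(-1,1,2)&0\\
RS^4R^3S^2,\ RS^2R^3S^4&20,23,27,33&(-1,0,3)&0
\end{array}
\]

The invariant vanishes exactly when $\ell$ has a negative entry, as Theorem \ref{thm:main} requires. No row has $\ell=0$, so case (ii) does not occur in the data. Rows 7, 11 and 14 are not fillable, since a positive core with $\ell=(0,0,1)$ is a single Dehn twist. Their non-vanishing is therefore not explained by a filling.

\end{document}
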